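\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\LCS}{\mathsf{LCS}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\F}{\mathbb{F}}

\title{Optimal codes for isolated deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of binary words of length $n$ is a $k$-deletion code if no two of its members have a common subsequence of length $n-k$. For fixed $k\ge2$, the largest size of such a code is known only to lie between $2^n/n^{2k-1+o(1)}$ and $O_k(2^n/n^k)$. We close this gap for deletions that are pairwise at least $n^{1/2+o(1)}$ apart. For every $k$ we construct a code of size $2^n/(n^k(\log n)^{O_k(1)})$ in which any $k$ such deletions from any codeword leave a word contained in no other codeword. This size is optimal up to the polylogarithmic factor. More generally, each deletion that is allowed to lie close to another costs at most one further factor of $n$. We also show that the optimal redundancy for well-separated deletions is $(1+o(1))k\log n$ for all $k=n^{o(1)}$. The proofs rest on a parity vector that each deletion changes in exactly one coordinate, and whose support cuts two confusable words at corresponding places.
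\end{abstract}

\section{Introduction}

How much redundancy is needed to recover a word after $k$ of its letters have been deleted? The corresponding question for bit flips was answered in 1960: when $k$ is fixed, BCH codes~\cite{BoRa,Ho} spend $\log n$ bits per error, as little as sphere packing allows. For deletions, the best general constructions still spend almost twice the sphere-packing amount.

Formally, a set $C\subseteq[\alpha]^n$ is a \emph{$k$-deletion code} if no two distinct words of $C$ have a common subsequence of length $n-k$. Let $D_\alpha(n,k)$ be the largest size of such a set. Levenshtein's arguments~\cite{Le} give
\begin{equation}\label{eqn:lev}
\Omega_{\alpha,k}\left(\frac{\alpha^n}{n^{2k}}\right)\le D_\alpha(n,k)\le O_{\alpha,k}\left(\frac{\alpha^n}{n^{k}}\right),
\end{equation}
and the upper bound is the truth when $k=1$~\cite{Le,Te,VaTe}. For $k\ge2$, Alon, Bourla, Graham, He, and Kravitz~\cite{ABGHK} gained a factor of $\log n$ in the lower bound. Recently En Gad~\cite{EG} raised it to $\alpha^n/(n^{2k-1}(\log n)^{O_k(1)})$. Efficient binary codes now match the lower bound in \eqref{eqn:lev}; see~\cite{GaSiYa}.

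Both \cite{ABGHK} and \cite{EG} devote their main effort to operations that occur far from one another, since these account for almost all confusable pairs. We show that sufficiently distant deletions can be corrected at the sphere-packing cost, for every $k$.

For $x\in[\alpha]^n$ and $D\subseteq[n]$, write $x-D$ for the word obtained by deleting the letters with positions in $D$. Adapting a term from~\cite{ABGHK}, we call $i\in D$ \emph{$\Delta$-isolated} if $|i-i'|>\Delta$ for every other $i'\in D$. We call $D$ itself $\Delta$-isolated if all of its elements are. A code $C$ \emph{corrects} $D$ if, for every $x\in C$, no other word of $C$ contains $x-D$ as a subsequence. Thus $C$ is a $k$-deletion code exactly when it corrects every set of size $k$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha\ge2$, $k\ge1$ and $0\le r\le k$, and put $\Delta=\sqrt n\,(\log n)^{3k+4}$. For all sufficiently large $n$ there is a code $C\subseteq[\alpha]^n$ with
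\[
|C|\ge\Omega_{\alpha,k}\left(\frac{\alpha^n}{n^{k+r}(\log n)^{18k^2}}\right)
\]
that corrects every $k$-element set $D\subseteq [n]$ in which at most $r$ elements fail to be $\Delta$-isolated.
\end{theorem}

For $r=0$ this is optimal up to the polylogarithmic factor, by Proposition~\ref{prop:upper} below. It is larger by a factor of $n^{k-1-o(1)}$ than the bound that follows from~\cite{EG}. The sets $D$ that it omits form an $n^{-1/2+o(1)}$ fraction of all $k$-element sets. No assumption is made on how a rival codeword might produce the received word. Hence a decoder that answers only when exactly one codeword contains the received word is never wrong, and it always answers when the deletions are isolated.

Theorem~\ref{thm:main} does not improve the bounds on $D_\alpha(n,k)$ itself. That problem is the case $r=k$, where we recover only Levenshtein's exponent $2k$. What the theorem shows is that any polynomial improvement of the upper bound in \eqref{eqn:lev} would have to exploit deletions within distance $n^{1/2+o(1)}$ of one another.

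Our construction also works when the number of deletions grows with $n$. Say that $C$ is a \emph{$(k,\Delta)$-code} if $x-D\ne x'-D'$ for all distinct $x,x'\in C$ and all $\Delta$-isolated sets $D,D'\subseteq [n]$ of size $k$. A code that corrects every $\Delta$-isolated set of size $k$ is in particular a $(k,\Delta)$-code.

\begin{theorem}\label{thm:growing}
Let $\alpha\ge 2$, let $n$ be sufficiently large in terms of $\alpha$, and let $1\le k\le n^{1/4}$. If $\Delta=\sqrt{kn}\,(\log n)^7$, then there is a $(k,\Delta)$-code $C\subseteq[\alpha]^n$ with $|C|\ge\alpha^n/(n(\log n)^6)^k$.
\end{theorem}

The matching upper bound is a small modification of Levenshtein's.

\begin{proposition}\label{prop:upper}
Let $n$ be sufficiently large, $1\le k\le n^{1/4}$ and $1\le\Delta\le n/(24k)$. Then every $(k,\Delta)$-code $C\subseteq[\alpha]^n$ satisfies $|C|\le2\alpha^n(4k/n)^k$.
\end{proposition}

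So for this value of $\Delta$ and every $k=n^{o(1)}$, the least redundancy $\log(\alpha^n/|C|)$ of a $(k,\Delta)$-code is $(1+o(1))k\log n$.

Several other relaxations of the problem have been studied. Liu and Mitzenmacher~\cite{LiMi} allow one deletion in each of a sequence of prescribed segments. Ganesan~\cite{Ga} corrects far-apart errors with logarithmic redundancy, and Kas Hanna and El Rouayheb~\cite{KaRo} correct deletions with high probability for a random message. Con and Li~\cite{CoLi} obtain redundancy about $(k+1)\log n$ with a randomized encoder facing an oblivious adversary. Lin~\cite{Lin} determines the optimal size of list-decodable deletion codes with lists of size $\Omega(k\log n)$. In our results the encoder is deterministic, decoding is unique, and both the codeword and the isolated deletions are chosen by an adversary.

Here is the idea of the proof. We cut a word into about $\sqrt n$ blocks of length about $\sqrt n$, at occurrences of a fixed pattern. We spend $\frac k2\log n$ bits on a BCH checksum that detects which blocks were shortened. We spend another $\frac k2\log n$ bits on a Reed--Solomon checksum of single-deletion syndromes of the blocks. Cutting at a pattern and protecting block hashes with a Reed--Solomon code goes back to Brakensiek, Guruswami, and Zbarsky~\cite{BrGuZb}; see also~\cite{SiBr}. Combining Varshamov--Tenengolts syndromes of blocks with linear checks appears in~\cite{AbVeGu}.

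The difficulty is that a deletion can destroy or create an occurrence of the pattern. It then damages more than one block, and we cannot afford to lose a constant factor in either checksum. We get around this in two steps. First, we record only the \emph{parities} of the distances between consecutive occurrences. A deletion changes at most two of these distances and changes their sum by one, so it changes exactly one parity. Second, we cut only at those occurrences whose parity is odd. Two confusable words with the same parities are then cut at corresponding places, and they differ in at most $k$ blocks.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:growing} contains the proofs of Theorem~\ref{thm:growing} and Proposition~\ref{prop:upper}.

We write $|u|$ for the length of a word $u$, and $u_I$ for its restriction to an interval $I$ of positions. Let $\LCS(u,v)$ be the length of a longest common subsequence of $u$ and $v$. The quantity $\rho(u,v):=|u|+|v|-2\LCS(u,v)$ is the least number of insertions and deletions that turn $u$ into $v$. It is unchanged if a common prefix or suffix is added to or removed from both words. When $|u|=|v|$, the \emph{deletion distance} is $\dist(u,v):=\rho(u,v)/2$. As in~\cite{ABGHK}, a word is \emph{$\lambda$-nonrepeating} if its restrictions to distinct intervals of length $\lambda$ are distinct. Logarithms are to base $2$.

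\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use three classical checksums.

\begin{lemma}\label{lem:classical}
Let $M,N,k\ge1$ and $\alpha\ge2$.
\begin{enumerate}[(i)]
\item (Tenengolts~\cite{Te}) The set $[\alpha]^N$ can be partitioned into at most $\alpha N$ $1$-deletion codes.
\item (\cite{BoRa,Ho}) There is a map from $\F_2^M$ to a set of size at most $(2M)^k$ that separates any two distinct vectors differing in at most $2k$ coordinates.
\item (\cite{ReSo}) For every prime $Q\ge M$ there is a map $\F_Q^M\to\F_Q^k$ that separates any two distinct vectors differing in at most $k$ coordinates.
\end{enumerate}
\end{lemma}

For (ii), take distinct nonzero elements $\beta_1,\ldots,\beta_M$ of a field of characteristic $2$ and order at most $2M$, and send $v$ to $(\sum_iv_i\beta_i^e)_{e=1,3,\ldots,2k-1}$. For (iii), send $v$ to $(\sum_iv_i\,i^e)_{0\le e<k}$. In both cases the claim follows from the Vandermonde determinant, after squaring in (ii) to supply the even exponents.

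To treat Theorems~\ref{thm:main} and~\ref{thm:growing} together, we introduce a parameter $s$ that bounds the number of deletions in any short interval. Fix $\alpha\ge2$ and $s\ge1$, and let $s\le k\le n^{1/4}$. Throughout this section $n$ is sufficiently large in terms of $\alpha$ and $s$, and implied constants depend only on $\alpha$ and $s$. Put
\[
W=\left\lceil\sqrt{kn}\,(\log n)^s\right\rceil,\qquad m=\lceil n/W\rceil,\qquad L=\left\lceil(\log n)^{2s+3}\right\rceil,\qquad B=(L+1)W,
\]
and let $\ell$ be the least integer with $\alpha^\ell\ge W(\log n)^{2s+1}$. Then $\ell=\Theta(\log n)$ and $m+1\le B$. For $j\in[m]$, the \emph{$j$-th cell} is the interval $C_j=[(j-1)W+1,jW]$.

Call $D\subseteq[n]$ \emph{sparse} if $|D|\le k$ and every interval of length at most $B+\ell$ contains at most $s$ elements of $D$. Subsets of sparse sets are sparse, and when $s=k$ every set of size at most $k$ is sparse. We will use the following observation twice.
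\begin{quote}
$(\ast)$\quad If $D$ is sparse, then any at most $\ell+2s$ consecutive letters of $x-D$ span an interval of $x$ that contains at most $s$ elements of $D$.
\end{quote}
Indeed, otherwise some initial segment of that interval, of length at most $\ell+3s+1$, would contain $s+1$ elements of $D$.

Let $\lambda=\lfloor\ell/(7s)\rfloor$. A uniformly random word of length $\ell$ fails to be $\lambda$-nonrepeating with probability at most $\ell^2\alpha^{-\lambda}<1$. So we may fix a $\lambda$-nonrepeating \emph{pattern} $P\in[\alpha]^\ell$. An interval $I$ of positions of a word $z$ is a \emph{$t$-copy} in $z$ if $\rho(z_I,P)\le t$.

\begin{definition}
Let $z$ be a word of length at most $n$. An interval $I\subseteq C_j$ is a \emph{marker} of $z$ in cell $j$ if $z_I=P$ and every $2s$-copy $I'\subseteq C_j$ in $z$ satisfies $|I\cap I'|\ge\ell/2$.
\end{definition}

In other words, a marker is an occurrence of $P$ that has no approximate rival in its cell. A cell contains at most one marker, since two occurrences of $P$ that overlap in at least $\lambda$ positions must coincide. Whether and where a cell has a marker depends only on the letters in that cell.

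The cells are fixed, whereas deletions shift letters, so we want copies of $P$ to stay away from the cell boundaries. Say that an interval $[a,b]$ is \emph{$e$-safe} if $[a-e,b+e]$ contains no multiple of $W$.

\begin{definition}
A word $x\in[\alpha]^n$ is \emph{regular} if the following two conditions hold.
\begin{enumerate}[(R1)]
\item Every $3s$-copy in $x$ is $(k+1)$-safe.
\item Any $L$ consecutive cells contained in $[n]$ include both a marker that starts at an odd position and a marker that starts at an even position.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:regular}
At least half of the words in $[\alpha]^n$ are regular.
\end{lemma}

\begin{proof}
Choose $x$ uniformly at random. For $t\le3s$ there are $O(\ell^t)$ words $u$ with $\rho(u,P)\le t$, and each has length between $\ell-t$ and $\ell+t$. So a $t$-copy starts at a given position with probability $O(\ell^t\alpha^{-\ell})$.

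A $3s$-copy that is not $(k+1)$-safe starts within $O(k+\ell)$ of a multiple of $W$, which leaves $O(mk\log n)$ starting positions. Hence (R1) fails with probability
\[
O\left(\frac{nk\log n}{W}\cdot\frac{(\log n)^{3s}}{W(\log n)^{2s+1}}\right)=O\left((\log n)^{-s}\right).
\]

For (R2), fix a cell $C_j\subseteq[n]$ and an interval $I\subseteq C_j$ of length $\ell$, and condition on $x_I=P$. The expected number of $2s$-copies in $C_j$ that are disjoint from $I$ is $O(W\ell^{2s}\alpha^{-\ell})=O(1/\log n)$. A $2s$-copy that meets $I$ in at least one but fewer than $\ell/2$ positions has $O(\ell)$ possible starting positions, and at least $\ell/2-2s$ of its letters lie outside $I$. The expected number of these is therefore $O(\ell^{2s+1}\alpha^{-\ell/2})=o(1)$. It follows that, unconditionally, $I$ is a marker with probability at least $\alpha^{-\ell}/2$.

These events are disjoint for distinct $I\subseteq C_j$, and at least $W/3$ choices of $I$ start at a position of each parity. So for each parity, the cell has a marker starting at a position of that parity with probability at least
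\[
\frac W6\,\alpha^{-\ell}\ge\frac1{6\alpha(\log n)^{2s+1}}.
\]
Different cells are independent. Thus (R2) fails with probability at most $2m\exp(-(\log n)^2/(6\alpha))=o(1)$.
\end{proof}

Next we define the parity vector. Let $z$ be a word of length at most $n$. A position $p$ of $z$ is \emph{owned} by $j\in[m]$ if the last marker starting at or before $p$ lies in cell $j$. It is owned by $0$ if there is no such marker. Define $\psi(z)\in\F_2^{\{0,\ldots,m\}}$ by letting $\psi(z)_j$ be the number of positions owned by $j$, modulo $2$. In particular, $\psi(z)_j=0$ if $j\ge1$ and cell $j$ has no marker.

\begin{lemma}\label{lem:parity}
If $x$ is regular and $D$ is sparse, then $\psi(x)$ and $\psi(x-D)$ differ in at most $|D|$ coordinates.
\end{lemma}

\begin{proof}
We first claim that if $E\subseteq D$, then every $2s$-copy $[a,b]$ in $x-E$ is $1$-safe. By $(\ast)$, its letters span a $3s$-copy $[a',b']$ in $x$, where $a\le a'\le a+k$ and $b\le b'\le b+k$. Thus $[a-1,b+1]\subseteq[a'-k-1,b'+k+1]$, and the claim follows from (R1).

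Now perform the deletions one at a time. Let $z$ and $z^-$ be two successive words, and suppose that the deleted letter has position $p\in C_j$ in $z$. It suffices to show that $\psi(z)$ and $\psi(z^-)$ differ in exactly one coordinate.

For $i<j$, the words $z$ and $z^-$ agree on $C_i$, so cell $i$ has the same marker in both or no marker in either. For $i>j$, the claim shows that $I\mapsto I-1$ is a bijection from the $2s$-copies in $z$ contained in $C_i$ to the $2s$-copies in $z^-$ contained in $C_i$. This bijection preserves the words that the copies spell. So cell $i$ has a marker in $z$ if and only if it has one in $z^-$, and in that case the marker moves one step to the left.

Let $j^-$ be the largest index below $j$ whose cell has a marker, with $j^-=0$ if there is none. By the previous paragraph, every index other than $j^-$ and $j$ owns the same number of positions in $z$ as in $z^-$. Consequently the total number owned by $j^-$ and $j$ drops by exactly one, whatever happens to the marker in cell $j$. So exactly one of these two numbers changes parity.
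\end{proof}

The parity vector records the cell of a marker but not its location within the cell. The next lemma shows that the cell is enough, and it is the reason for excluding approximate rivals. Suppose that $x-D=x'-D'$. We call a position of $x$ and a position of $x'$ \emph{partners} if they give the same letter of this common subsequence. When $|D|,|D'|\le k$, partners differ by at most $k$.

\begin{lemma}\label{lem:partners}
Let $x,x'$ be regular and let $D,D'$ be sparse, with $x-D=x'-D'$. Suppose that $x$ and $x'$ both have markers in cell $j$, starting at $p$ and $p'$ respectively. Then $p+t$ and $p'+t$ are partners for some $0\le t<\ell$.
\end{lemma}

\begin{proof}
Let $I$ and $I'$ be the two markers. Let $J$ be the set of partners in $x$ of the positions in $I'\setminus D'$, and let $\overline J$ be the smallest interval containing $J$. We have $|I'\cap D'|\le s$, and $|\overline J\setminus J|=|\overline J\cap D|\le s$ by $(\ast)$. Hence $\overline J$ is a $2s$-copy in $x$. Since $I'$ is $(k+1)$-safe, $\overline J\subseteq C_j$. As $I$ is a marker, we conclude that $|\overline J\cap I|\ge\ell/2$, and so $|J\cap I|\ge\ell/2-s$.

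List the elements of $J\cap I$ in increasing order. Two successive elements are adjacent, and have adjacent partners, unless the gap between them contains an element of $\overline J\cap D$ or the gap between their partners contains an element of $I'\cap D'$. There are at most $2s$ such breaks. Since
\[
\frac{\ell/2-s}{2s+1}\ge\lambda,
\]
there is an interval of length $\lambda$ in $I$ whose partners form an interval in $I'$. These two intervals spell the same word, and $x_I=x'_{I'}=P$ is $\lambda$-nonrepeating. They therefore lie at the same offset in $I$ and in $I'$.
\end{proof}

We can now cut a regular word $x$ into blocks. Call the marker in cell $j$ \emph{odd} if $\psi(x)_j=1$, and cut $x$ immediately before each odd marker. Let $x^{(0)}$ be the piece before the first cut, and let $x^{(j)}$ be the piece that begins with the odd marker in cell $j$. If cell $j$ has no odd marker, let $x^{(j)}$ be the empty word. Then $x=x^{(0)}x^{(1)}\cdots x^{(m)}$. Each marker that is not odd owns an even number of positions, so
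\begin{equation}\label{eqn:parity}
|x^{(j)}|\equiv\psi(x)_j\pmod2\qquad(0\le j\le m).
\end{equation}
We also have $|x^{(j)}|\le B$ for every $j$. Indeed, a longer block would contain $L$ consecutive cells after its first position. By (R2), two consecutive markers in these cells would start at positions of opposite parity. The earlier of the two would be odd, and we would have cut there.

\begin{lemma}\label{lem:blocks}
Let $x,x'$ be regular with $\psi(x)=\psi(x')$, and let $D,D'$ be sparse with $x-D=x'-D'$. Then there are partitions $K_0,\ldots,K_m$ and $K'_0,\ldots,K'_m$ of $[n]$ into possibly empty intervals of length at most $B+\ell$ such that the numbers $d_j=|D\cap K_j|$ and $d'_j=|D'\cap K'_j|$ satisfy
\[
\rho(x^{(j)},x'^{(j)})\le d_j+d'_j\qquad\text{and}\qquad|x^{(j)}|-|x'^{(j)}|=d_j-d'_j
\]
for all $j$. Moreover, $x^{(j)}\ne x'^{(j)}$ for at most $k$ values of $j$.
\end{lemma}

\begin{proof}
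The words $x$ and $x'$ have odd markers in the same cells. For each such cell $j$, let $t_j$ be the offset supplied by Lemma~\ref{lem:partners}. In both words, move the cut before this marker $t_j$ steps to the right. Let $K_j$ and $K'_j$ be the intervals occupied by the $j$-th blocks after all cuts have been moved. For $j\ge1$ they are empty if cell $j$ has no odd marker. They have length at most $B+\ell$.

The new cuts lie immediately before pairs of partners. So deleting $D\cap K_j$ from $x_{K_j}$ and deleting $D'\cap K'_j$ from $x'_{K'_j}$ give the same word. This proves the two displayed relations for $x_{K_j}$ and $x'_{K'_j}$ in place of $x^{(j)}$ and $x'^{(j)}$. Moving the cuts removes the same prefix of $P$ from the start of $x^{(j)}$ and of $x'^{(j)}$, and appends the same prefix of $P$ to both. This affects neither $\rho$ nor the difference of the lengths, so the relations hold as stated.

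Finally, \eqref{eqn:parity} shows that $d_j-d'_j$ is even. If $x^{(j)}\ne x'^{(j)}$, then $d_j+d'_j$ is positive and even, hence at least $2$. Since $\sum_j(d_j+d'_j)\le2k$, this happens for at most $k$ values of $j$.
\end{proof}

Using Lemma~\ref{lem:classical}(i), fix for each $N\le B$ a partition of $[\alpha]^N$ into $1$-deletion codes labelled by elements of $[\alpha B]$. The \emph{color} of a word $u$ of length at most $B$ is the pair consisting of $|u|$ modulo $s+1$ and the label of the code containing $u$. We now combine the preceding lemmas.

\begin{proposition}\label{prop:key}
There is a set $X\subseteq[\alpha]^n$ of regular words with
\[
|X|\ge\frac{\alpha^n}{\left(n(\log n)^{2s+4}\right)^k}
\]
and the following property. Suppose that $x,x'\in X$, that $D,D'$ are sparse, and that $x-D=x'-D'$. Then for every $j$ the blocks $x^{(j)}$ and $x'^{(j)}$ have the same length and the same color. Furthermore, there are disjoint intervals $K_0,\ldots,K_m$ of length at most $B+\ell$ such that
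\[
2\le\dist(x^{(j)},x'^{(j)})\le|D\cap K_j|\qquad\text{whenever }x^{(j)}\ne x'^{(j)}.
\]
\end{proposition}

\begin{proof}
Choose a prime $Q$ between $(s+1)\alpha B$ and $2(s+1)\alpha B$, and regard the colors as distinct elements of $\F_Q$. Assign two checksums to each regular word $x$, both with $M=m+1$. The first is the image of $\psi(x)$ under the map in Lemma~\ref{lem:classical}(ii). The second is the image of the vector of colors of $x^{(0)},\ldots,x^{(m)}$ under the map in Lemma~\ref{lem:classical}(iii). Since $(2m+2)Q=O(mB)=O(nL)$, the number of pairs of checksums is at most
\[
\left((2m+2)Q\right)^k\le\tfrac12\left(n(\log n)^{2s+4}\right)^k.
\]
Let $X$ be the set of regular words with the most popular pair. Lemma~\ref{lem:regular} gives the required bound on $|X|$.

Now let $x,x',D,D'$ be as in the statement. By Lemma~\ref{lem:parity}, the vectors $\psi(x)$ and $\psi(x')$ differ in at most $2k$ coordinates. The first checksums agree, so $\psi(x)=\psi(x')$. We may therefore apply Lemma~\ref{lem:blocks}, which shows that the two vectors of colors differ in at most $k$ coordinates. The second checksums agree, so all colors agree.

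Since $D$ and $D'$ are sparse, we have $0\le d_j,d'_j\le s$. The lengths of $x^{(j)}$ and $x'^{(j)}$ differ by $d_j-d'_j$ and are congruent modulo $s+1$. So they are equal, and $d_j=d'_j$. Lemma~\ref{lem:blocks} now gives $\dist(x^{(j)},x'^{(j)})\le d_j=|D\cap K_j|$. If the two blocks are distinct, then their distance is at least $2$, because they lie in the same $1$-deletion code.
\end{proof}

It remains to remove the conflicts caused by deletions that share a block. There are few enough of these that a greedy choice suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s=k$, so that every set of size $k$ is sparse. We have $B=O(\sqrt n\,(\log n)^{3k+3})$, and in particular $B+\ell\le\Delta$. Let $X$ be given by Proposition~\ref{prop:key}. Define a graph $G$ on $X$ by joining distinct words $x$ and $x'$ if their corresponding blocks all have the same length and color, and
\[
\sum_{j=0}^m\dist(x^{(j)},x'^{(j)})\le r.
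\]

We claim that $G$ has maximum degree $O(B^{2r})$. A neighbor $x'$ of $x$ is determined by the blocks in which it differs from $x$. Consider such a block, at distance $e\ge1$ from the corresponding block of $x$. There are $m+1\le B$ choices for its index $j$. By deleting $e$ letters from $x^{(j)}$ and then inserting $e-1$ letters, we can reach a subsequence of $x'^{(j)}$ of length $|x'^{(j)}|-1$. There are at most $B^e(\alpha B)^{e-1}$ ways to perform these operations. The resulting subsequence determines $x'^{(j)}$, which lies in the same $1$-deletion code as $x^{(j)}$. So there are $O(B^{2e})$ choices for this block. The distances $e$ sum to at most $r$, and the claim follows.

Let $C$ be a largest independent set of $G$. Then
\[
|C|\ge\frac{|X|}{O(B^{2r})}\ge\Omega\left(\frac{\alpha^n}{n^{k+r}(\log n)^{k(2k+4)+r(6k+6)}}\right),
\]
and the exponent of $\log n$ is at most $8k^2+10k\le18k^2$.

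Finally, let $D$ be a $k$-element set with at most $r$ elements that are not $\Delta$-isolated. Suppose that $x,x'\in C$ are distinct and that $x'$ contains $x-D$ as a subsequence. Then $x-D=x'-D'$ for some set $D'$ of size $k$, and Proposition~\ref{prop:key} applies. Whenever $x^{(j)}\ne x'^{(j)}$, the interval $K_j$ contains at least two elements of $D$. Since $K_j$ has length at most $\Delta$, none of these elements is $\Delta$-isolated. The intervals $K_j$ are disjoint, so $\sum_j\dist(x^{(j)},x'^{(j)})\le r$. Thus $x$ and $x'$ are adjacent in $G$, a contradiction.
\end{proof}

The proof also shows why the method stops short of the unrestricted problem. If all $k$ deletions fall in one block, then the two checksums in Proposition~\ref{prop:key} reveal only the length and color of that block. What remains is essentially the original problem for words of length $n^{1/2+o(1)}$. Even a lossless iteration would therefore cost $(k+k/2+k/4+\cdots)\log n=2k\log n$ bits.

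\section{Growing $k$ and the upper bound}\label{sec:growing}

The constants in Section~\ref{sec:main} depend on $s$ but not on $k$, so Theorem~\ref{thm:growing} follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
Take $s=1$. Then $B+\ell=O(\sqrt{kn}\,(\log n)^6)$, so $B+\ell\le\Delta$ and every $\Delta$-isolated set of size $k$ is sparse. Let $C$ be the set $X$ from Proposition~\ref{prop:key}, which has size at least $\alpha^n/(n(\log n)^6)^k$. Suppose that $x-D=x'-D'$, where $x,x'\in C$ and $D,D'$ are $\Delta$-isolated sets of size $k$. Each interval $K_j$ contains at most one element of $D$. Hence $x^{(j)}=x'^{(j)}$ for all $j$, and $x=x'$.
\end{proof}

For the upper bound, we check that isolated deletions already produce almost as many subsequences as arbitrary ones.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Call $i\in[n-1]$ a \emph{change} of $x$ if $x_i\ne x_{i+1}$. In a uniformly random word, the $n-1$ positions are changes independently, each with probability at least $1/2$. By Hoeffding's inequality, at most $e^{-n/10}\alpha^n$ words have fewer than $n/4$ changes.

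Let $x$ have at least $n/4$ changes. We build a $\Delta$-isolated set of $k$ changes one element at a time. At each step there are at least $n/4-(2\Delta+1)k\ge n/8$ choices, so there are at least $(n/8)^k/k!$ such sets.

Distinct sets give distinct subsequences. To see this, let $D=\{i_1<\cdots<i_k\}$ and $D'=\{i'_1<\cdots<i'_k\}$ be two of them. Let $t$ be the first index at which they differ, and assume that $i_t<i'_t$. The letter in position $i_t-t+1$ of $x-D'$ is $x_{i_t}$. Since $i_t+1\notin D$, the letter in the same position of $x-D$ is $x_{i_t+1}$. These letters differ because $i_t$ is a change.

In a $(k,\Delta)$-code, the subsequences obtained in this way from different codewords are also distinct, and they all lie in $[\alpha]^{n-k}$. Using $\alpha\ge2$, $k!\le k^k$ and $k\le n^{1/4}$, we conclude that
\[
|C|\le\alpha^{n-k}\,k!\left(\frac8n\right)^k+e^{-n/10}\alpha^n\le2\alpha^n\left(\frac{4k}n\right)^k.\qedhere
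\]
\end{proof}

\end{document}
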